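\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bt}{\mathrm{bot}}

\title{Acylindrical hyperbolicity of arbitrary diagram groups and of their subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
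We prove that a diagram group is acylindrically hyperbolic if and only if its commutator subgroup contains a non-trivial element with cyclic centraliser. No assumption is made on the semigroup presentation. This answers a question of Genevois, who settled the cocompact case, and we extend his product decomposition to all finitely generated diagram groups. We also show that every diagram group has a presentation for which the contracting isometries of the Farley complex are exactly the generalised loxodromic elements. Finally, we characterise the acylindrically hyperbolic subgroups of diagram groups.
\end{abstract}

\tableofcontents

\section{Introduction}

A group is \emph{acylindrically hyperbolic} when it has a non-elementary acylindrical action on a Gromov-hyperbolic space. An element is \emph{generalised loxodromic} when it is loxodromic for some acylindrical action of the group on a hyperbolic space \cite{Osin}. In groups acting on CAT(0) cube complexes, such elements are usually sought among the \emph{contracting} isometries, namely those with a quasi-geodesic orbit onto which all the balls disjoint from it have uniformly bounded projections.

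The groups we study are Guba and Sapir's \emph{diagram groups} \cite{GS}. A semigroup presentation $\cP$ and a word $w$ determine a group $D(\cP,w)$, which acts freely on a CAT(0) cube complex $X(\cP,w)$, its \emph{Farley complex} \cite{Farley}. Free groups, Thompson's group $F$ and $\Z\wr\Z$ all arise in this way. Genevois characterised the contracting isometries of CAT(0) cube complexes in \cite{Gen}, with the following problem in view.

\begin{question}[{\cite[Question 1.10]{Gen}}]\label{Q}
Which diagram groups are acylindrically hyperbolic?
\end{question}

\noindent
He answered it when the action on $X(\cP,w)$ is cocompact, that is, when only finitely many words are equal to $w$ modulo $\cP$. The group is then a direct product of cyclic groups and acylindrically hyperbolic diagram groups, so it is acylindrically hyperbolic unless it is cyclic or a non-trivial direct product \cite[Theorem 1.11 and Corollary 1.12]{Gen}. The proof relies on the rank rigidity theorem of Caprace and Sageev \cite{CS}, and the conclusion fails for $F$ and $\Z\wr\Z$. The question is raised again in the survey \cite{Survey}, and we know of no answer in general.

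Our main result is a complete answer. If $\Gamma$ is a $(w,u_1\cdots u_n)$-diagram, then summing diagrams and conjugating by $\Gamma$ embeds $D(\cP,u_1)\times\cdots\times D(\cP,u_n)$ into $D(\cP,w)$. When $n=2$ and both factors are non-trivial, we call the image a \emph{large canonical subgroup}. The term comes from \cite{Gen}, where more factors are allowed; this makes no difference below.

\begin{thm}\label{main1}
For an arbitrary diagram group $D=D(\cP,w)$, the following are equivalent:
\begin{itemize}
\item[(i)] $D$ is acylindrically hyperbolic;
\item[(ii)] some non-trivial element of $[D,D]$ has a cyclic centraliser in $D$;
\item[(iii)] $D$ is not cyclic, and there is no homomorphism $\chi:D\to\Z$ such that every finitely generated subgroup of $\ker\chi$ lies in a large canonical subgroup.
\end{itemize}
\end{thm}

\noindent
The group need not be finitely generated, and the Farley complex need not be locally finite or finite-dimensional. For finitely generated groups we deduce a decomposition theorem.

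\begin{thm}\label{main2}
Let $D(\cP,w)$ be non-trivial and finitely generated. There is a $(w,u_1\cdots u_n)$-diagram $\Gamma$ such that
$$D(\cP,w)=\Gamma\cdot\big(D(\cP,u_1)\times\cdots\times D(\cP,u_n)\big)\cdot\Gamma^{-1},$$
where each factor is of exactly one of the following types:
\begin{itemize}
\item[(a)] it is infinite cyclic;
\item[(b)] it is acylindrically hyperbolic;
\item[(c)] it has an epimorphism onto $\Z$ such that every finitely generated subgroup of the kernel lies in a large canonical subgroup of this factor.
\end{itemize}
Type (c) occurs only if there are non-empty words $a,p,b$ such that $w=ab$, $a=ap$ and $b=pb$ modulo $\cP$.
\end{thm}

\noindent
In the cocompact case no such words exist, since all the words $ap^kb$ would be equal to $w$ modulo $\cP$. Thus Theorem \ref{main2} contains the decomposition of \cite[Theorem 1.11]{Gen}.

An acylindrically hyperbolic diagram group may act on its Farley complex without any contracting isometry. Whether this can always be repaired by changing the presentation is left open in the introduction of \cite{Gen}. We show that it can, and that a single presentation detects all the generalised loxodromic elements.

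\begin{thm}\label{main3}
Let $D=D(\cP,w)$ be a non-trivial diagram group. There are an action of $D$ on a simplicial tree $T$ and an isomorphism $D\simeq D(\cQ,w')$, with $\cQ$ finite if $D$ is finitely generated, such that the following are equivalent for every $g\in D\setminus\{1\}$:
\begin{itemize}
\item[(i)] $g$ is generalised loxodromic;
\item[(ii)] there are no $n\geq1$ and diagrams $\Gamma,A,B$ over $\cP$ such that $\Gamma^{-1}g^n\Gamma=A+B$ and such that $D(\cP,\tp(A))$ and $D(\cP,\tp(B))$ are both non-trivial;
\item[(iii)] $g$ is a loxodromic WPD isometry of $T$;
\item[(iv)] $g$ is a contracting isometry of $X(\cQ,w')$.
\end{itemize}
\end{thm}

\noindent
In (ii), the diagrams $A$ and $B$ are not required to be spherical.

Subgroups of diagram groups form a strictly larger class, which contains for instance the orientable surface groups \cite{Squier}. We answer Question \ref{Q} for them too.

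\begin{thm}\label{main4}
For an arbitrary non-trivial subgroup $G$ of a diagram group, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is acylindrically hyperbolic;
\item[(ii)] any two non-trivial normal subgroups of $G$ intersect non-trivially, and some finite subset of $[G,G]$ has trivial centraliser in $G$;
\item[(iii)] $G$ is not cyclic, and it has a minimal action on a simplicial tree, with no fixed end, for which the stabilisers of some two vertices intersect trivially.
\end{itemize}
\end{thm}

\noindent
The closest earlier statement is due to Minasyan and Osin \cite[Section 2.3]{MO}: for non-cyclic subgroups of finitely generated right-angled Artin groups, the first half of (ii) is equivalent to acylindrical hyperbolicity. In diagram groups both halves are needed (Example \ref{ex}).

We replace rank rigidity with a study of the left-to-right order on the vertices of diagrams. This order turns out to be a lattice, and each way of cutting it in two yields a tree. The key point (Proposition \ref{key}) is that an invariant filter either has a least element or determines a fixed end in such a tree; this is where the commutator subgroup comes from. Three ingredients are borrowed. Our nodes and arcs are the vertices and edges of Guba and Sapir's universal $2$-cover \cite[Section 8]{GS2}. The left-to-right order on transverse hyperplanes is due to Genevois, and $T$ is the tree dual to his \emph{left hyperplanes} \cite{Squier}; see also \cite{Free}. Lastly, we pass from trees to acylindrical hyperbolicity through the criterion of \cite{MO}.

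Section 2 collects the results we quote. Section 3 constructs the lattice and the trees. Theorems \ref{main1} and \ref{main2} are proved in Section 4, Theorem \ref{main3} in Section 5, and Theorem \ref{main4} in Section 6.

\section{Preliminaries}

\paragraph{Cube complexes.}
Distances, geodesics, axes and convexity in a CAT(0) cube complex are always combinatorial. We write $W(x,y)$ for the set of hyperplanes separating two vertices $x,y$, so that $W(x,z)=W(x,y)\triangle W(y,z)$. If $C$ is convex, $x\in C$, and all the hyperplanes of $W(x,y)$ cross $C$, then $y\in C$. If $C,C'$ are convex and $x\in C$, $y\in C'$ are at minimal distance, then $W(x,y)$ is the set of hyperplanes separating $C$ from $C'$.

Given a set of hyperplanes, collapsing the edges dual to all the others produces a CAT(0) cube complex, the \emph{restriction quotient} \cite[Section 2.3]{CS}. Its hyperplanes are the chosen ones, with the same transversality relation. Geodesics project to geodesics, and convex subcomplexes have convex preimages.

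A \emph{facing triple} consists of three disjoint hyperplanes none of which separates the other two; no geodesic crosses a facing triple. Two disjoint hyperplanes are \emph{$N$-well-separated} if every family of hyperplanes transverse to both and containing no facing triple has at most $N$ members. An isometry $g$ \emph{skewers} two hyperplanes if they bound halfspaces with $g^n\mathfrak h_1\subsetneq\mathfrak h_2\subsetneq\mathfrak h_1$ for some $n\neq0$.

\begin{thm}[{\cite[Theorem 1.3]{Gen}}]\label{skewer}
An isometry of a CAT(0) cube complex which has an axis is contracting if and only if it skewers two hyperplanes that are $N$-well-separated for some $N$.
\end{thm}

\paragraph{Diagram groups.}
We refer to \cite{GS} or \cite[Section 5.1]{Gen} for semigroup diagrams. As usual, a presentation never contains both $p=q$ and $q=p$, and in particular it contains no relation $p=p$. A $(p,q)$-diagram $\Delta$ has top path $\tp(\Delta)$ labelled by $p$ and bottom path $\bt(\Delta)$ labelled by $q$; it is \emph{spherical} if the two words coincide. We write $\epsilon(p)$ for the $(p,p)$-diagram without cells, $A+B$ for the diagram obtained by placing $B$ to the right of $A$, and $AB$ for the reduced form of the concatenation. Empty summands are allowed. We have $(A+B)(A'+B')=AA'+BB'$ whenever the right-hand side is defined.

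The group $D(\cP,w)$ consists of the reduced $(w,w)$-diagrams. The vertices of $X(\cP,w)$ are the reduced diagrams with top label $w$, and an $n$-cube at $x$ corresponds to applying relations to $n$ edge-disjoint subpaths of $\bt(x)$. This complex is CAT(0), and $D(\cP,w)$ acts freely on it by left multiplication \cite{Farley}. The quotient is the \emph{Squier complex} $S(\cP,w)$, whose vertices are the words equal to $w$ modulo $\cP$ and whose cubes are described in the same way. The geodesics from $x$ to $y$ correspond to the ways of building $x^{-1}y$ one cell at a time \cite[Section 2]{Free}.

Every non-trivial element of $D(\cP,w)$ has an axis in $X(\cP,w)$, because it is conjugate to a spherical diagram whose powers are all reduced; see \cite[Lemma 15.10]{GS} and \cite[Section 5.3]{Gen}. In particular diagram groups are torsion-free, so their virtually cyclic subgroups are cyclic.

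\paragraph{Trees.}
Let $G$ act on a simplicial tree without inversions. If $G$ fixes an end, the signed translation length towards this end is a homomorphism $G\to\Z$, the \emph{Busemann character}. Each element of its kernel fixes pointwise a ray to the end, and the other elements are loxodromic.

If $G$ fixes no vertex and no end, the union $M$ of the axes of its loxodromic elements is the unique minimal invariant subtree, and it has no leaves. Moreover,
\begin{equation}\label{half}
\text{for all half-trees $U,U'$ of $M$, there is $g\in G$ with $gU\subset U'$.}
\end{equation}
Indeed, let $a,b$ be loxodromic with attracting ends in $M\setminus U$ and $U'$ respectively. Some translate of the repelling end $b^-$ differs from $a^-$. Applying a power of $a$, we find $c\in G$ such that $cb^-$ is not an end of $U$. Then $b^nc^{-1}U\subset U'$ for large $n$. It follows from \eqref{half} that each half-tree contains a translate of any finite subtree of $M$ and, if $M$ is not a line, two disjoint half-trees.

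\paragraph{Acylindrical hyperbolicity.}
Besides the definition of acylindricity, we only use the next two statements. The WPD condition enters only through them.

\begin{thm}[{\cite[Theorem 2.1 and Corollary 4.3]{MO}}]\label{MO}
Let $G$ act on a simplicial tree. If the action is minimal, fixes no end, and two vertex-stabilisers have finite intersection, then $G$ is virtually cyclic or acylindrically hyperbolic. For any action, a loxodromic element is WPD as soon as the stabilisers of two vertices of its axis have finite intersection.
\end{thm}

\begin{thm}[{\cite[Theorems 1.1 and 1.4, Corollary 6.9, Section 7]{Osin}}]\label{Osin}
A loxodromic WPD element for an action on a hyperbolic space is generalised loxodromic. If $G$ acts acylindrically on a hyperbolic space, then:
\begin{itemize}
\item a subgroup which is a direct product of two infinite groups has bounded orbits;
\item loxodromic elements have virtually cyclic centralisers;
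\item if the action is non-elementary, every infinite normal subgroup contains two independent loxodromic elements.
\end{itemize}
\end{thm}

\noindent
Independent loxodromic elements have no common non-trivial power, whence:

\begin{cor}\label{necessary}
In a torsion-free acylindrically hyperbolic group, every non-trivial normal subgroup contains two non-trivial elements whose centralisers are cyclic and intersect trivially.
\end{cor}

\section{Nodes, cuts and trees}

From now on, $D=D(\cP,w)$ and $X=X(\cP,w)$. Reading all words backwards exchanges left and right, so each statement below has a \emph{mirror} version, which we use freely.

\subsection{The lattice of nodes}

For vertices $x,y\in X$, the top and bottom paths of $x^{-1}y$ are copies of $\bt(x)$ and $\bt(y)$. Identify a vertex (or edge) of $\bt(x)$ with a vertex (or edge) of $\bt(y)$ when the two coincide in $x^{-1}y$. Such a coincidence amounts to a decomposition $x^{-1}y=A+B$ (or $x^{-1}y=A+\epsilon(s)+B$ with $s$ a letter). Since sums multiply term by term, this is an equivalence relation.

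\begin{definition}
The classes of vertices are called \emph{nodes} and the classes of edges \emph{arcs}. The set of nodes is denoted by $V$. An arc $e$ has a left node $\ell(e)$ and a right node $r(e)$. A \emph{path} $q$ is a single node or a sequence of arcs $e_1,\ldots,e_n$ with $r(e_i)=\ell(e_{i+1})$; its extremities are denoted by $\ell(q)$ and $r(q)$. A vertex $x\in X$ \emph{carries} $q$ if $q$ is represented in $\bt(x)$. The vertices carrying $q$ span a subcomplex $X_q$.
\end{definition}

\noindent
A node is represented at most once in $\bt(x)$. Since $\bt(gx)$ is a copy of $\bt(x)$ for $g\in D$, the group $D$ acts on nodes, arcs and paths.

Suppose that $x$ carries $q$, and write the label of $\bt(x)$ as $apb$, where $p$ corresponds to $q$. By definition, $(A,B)\mapsto x(A+\epsilon(p)+B)$ is an isomorphism
\begin{equation}\label{product}
X(\cP,a)\times X(\cP,b)\longrightarrow X_q.
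\end{equation}
By the description of geodesics, $X_q$ and its factors are convex in $X$. What $x(A+\epsilon(p)+B)$ carries on the left of $q$ depends only on $A$, and what it carries on the right depends only on $B$. We can therefore \emph{splice}: if $y,y'$ carry a node $v$, some vertex agrees with $y$ on the left of $v$ and with $y'$ on its right.

Write $u\leq v$ if some vertex carries both nodes, with $u$ equal to $v$ or on its left. By \eqref{product}, the same then holds at every vertex carrying both, so $\leq$ is antisymmetric. It is transitive by splicing. Thus $\leq$ is a $D$-invariant partial order on $V$, with a least element $\iota$ and a greatest element $\tau$. Repeated splicing also gives:
\begin{equation}\label{chain}
\text{if $q_1,\ldots,q_n$ are paths with $r(q_i)\leq\ell(q_{i+1})$, some vertex carries them all.}
\end{equation}

If a node $v$ divides the label of $\bt(x)$ as $ab$, set
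$$D_v^-=x\big(D(\cP,a)+\epsilon(b)\big)x^{-1},\qquad D_v^+=x\big(\epsilon(a)+D(\cP,b)\big)x^{-1}.$$
By \eqref{product}, these subgroups do not depend on $x\in X_v$. They commute and intersect trivially.

Finally, let $J$ be the hyperplane dual to an edge $[x,y]$, where $x^{-1}y=\epsilon(a)+\pi+\epsilon(b)$ and $\pi$ is a $(p,p')$-cell for a relation $p=p'$ of $\cP$. The edges dual to $J$ are those joining $x(A+\epsilon(p)+B)$ to $x(A+\pi+B)$. So the top and bottom of $\pi$ define two paths $J^0,J^1$ which depend only on $J$. We call them the \emph{sides} of $J$. They have no common arc, and they have the same extremities $\ell(J)<r(J)$. A vertex belongs to an edge dual to $J$ exactly when it carries a side of $J$, and crossing this edge replaces that side with the other.

\begin{lemma}\label{basic}
Let $J,H$ be hyperplanes and let $q$ be a path.
\begin{itemize}
\item[(a)] $J$ crosses $X_q$ if and only if $r(J)\leq\ell(q)$ or $r(q)\leq\ell(J)$.
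\item[(b)] $J$ and $H$ are transverse if and only if $r(J)\leq\ell(H)$ or $r(H)\leq\ell(J)$.
\item[(c)] If $u\leq v$, then $D_u^-\subset D_v^-$ and $D_u^+\supset D_v^+$.
\item[(d)] $\Stab(q)=D^-_{\ell(q)}\times D^+_{r(q)}$ and $\Stab(J)=\Stab(J^0)=\Stab(J^1)$. In particular, $\Stab(J)$ preserves both halfspaces of $J$.
\end{itemize}
\end{lemma}

\begin{proof}
An edge of $X_q$ modifies a subpath on the left or on the right of $q$, and a square modifies two edge-disjoint subpaths. This gives the direct implications in (a) and (b), and the converses follow from \eqref{chain}. For (c), compute the four groups at a vertex carrying $u$ and $v$.

With the notation of \eqref{product}, $g$ fixes $q$ if and only if $x^{-1}gx=A+\epsilon(p)+B$ for an $(a,a)$-diagram $A$ and a $(b,b)$-diagram $B$. This is the first equality of (d). The others hold because $D$ preserves labels, and because $J$ is determined by its relation together with either $J^0$ or $J^1$.
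\end{proof}

\begin{lemma}\label{leftmost}
Let $x\neq y$ be vertices of $X$. Write $x^{-1}y=\epsilon(a)+\Delta$ with $a$ as long as possible, and let $m$ be the node between the two summands. Then $m=\ell(J)$ for some $J\in W(x,y)$.
\end{lemma}

\begin{proof}
Let $e$ be the arc of $\bt(x)$ starting at $m$. By maximality of $a$, the vertex $y$ does not carry $e$. So a geodesic from $x$ to $y$ leaves $X_e$ through some hyperplane $J$, while staying in $X_m$. A side of $J$ contains $e$ and does not have $m$ in its interior. Hence $\ell(J)=m$.
\end{proof}

\begin{lemma}\label{lattice}
The poset $V$ is a lattice. Moreover, let $\alpha,\beta$ be nodes or arcs with $X_\alpha\cap X_\beta=\emptyset$. Then $\ell(\alpha)\wedge\ell(\beta)\leq\ell(J)$ for every hyperplane $J$ separating $X_\alpha$ from $X_\beta$, with equality for some such $J$.
\end{lemma}

\begin{proof}
Let $z\leq\ell(\alpha),\ell(\beta)$, and let $J$ separate $X_\alpha$ from $X_\beta$. By \eqref{chain}, $X_z$ meets both subcomplexes, so $J$ crosses $X_z$. We cannot have $r(J)\leq z$, since $J$ would then cross $X_\alpha$. Hence $z\leq\ell(J)$.

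Now choose $x\in X_\alpha$ and $y\in X_\beta$ at minimal distance, and take $a$ and $J$ from Lemma \ref{leftmost}. This hyperplane separates $X_\alpha$ from $X_\beta$. As $y$ does not carry $\alpha$, the latter does not lie in $\epsilon(a)$, so $\ell(J)\leq\ell(\alpha)$. Likewise $\ell(J)\leq\ell(\beta)$. Thus $\ell(J)$ is the greatest lower bound of $\ell(\alpha)$ and $\ell(\beta)$.

This applies to any two incomparable nodes, so meets exist in $V$. Joins exist by the mirror argument.
\end{proof}

\subsection{Hyperplanes crossing an axis}

Let $g$ be an isometry of a CAT(0) cube complex with an axis $\gamma$. A hyperplane $J$ crossing $\gamma$ crosses every non-empty $\langle g\rangle$-invariant convex subcomplex $C$. Otherwise $C$ would lie on the same side of every $g^nJ$ as a fixed end of $\gamma$, and infinitely many of these hyperplanes would separate $C$ from $\gamma(0)$. Taking for $C$ the convex hull of another axis, we see that all the axes of $g$ cross the same hyperplanes.

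For $g\in D\setminus\{1\}$, we denote this set of hyperplanes of $X$ by $\cH(g)$. It is a non-empty finite union of infinite $\langle g\rangle$-orbits.

\begin{lemma}\label{support}
Let $g\in D\setminus\{1\}$ and $u,v\in V$.
\begin{itemize}
\item[(a)] If $g\in D_v^-$, then $r(J)\leq v$ for all $J\in\cH(g)$. If $g\in D_v^+$, then $v\leq\ell(J)$ for all $J\in\cH(g)$.
\item[(b)] There is $J\in\cH(g)$ such that $g\in D^+_{\ell(J)}$.
\item[(c)] $D_u^-\cap D_v^-=D^-_{u\wedge v}$ and $D_u^+\cap D_v^+=D^+_{u\vee v}$.
\end{itemize}
\end{lemma}

\begin{proof}
An element of $D_v^-$ preserves each copy of the left factor of $X_v$, which gives (a). For (b), apply Lemma \ref{leftmost} to $x$ and $gx$, where $x$ lies on an axis of $g$; the summand $\Delta$ is spherical because $x^{-1}gx$ is.

For (c), let $h\in D_u^-\cap D_v^-$. It fixes $m=u\wedge v$, so $h=h_-h_+$ with $h_\pm\in D_m^\pm$. Then $h_+\in D_m^+\cap D_u^-\cap D_v^-$. If $h_+\neq1$, any $J\in\cH(h_+)$ satisfies $m\leq\ell(J)<r(J)\leq u\wedge v=m$, which is absurd. So $h\in D_m^-$. The reverse inclusion is Lemma \ref{basic}(c), and the second equality is the mirror of the first.
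\end{proof}

\noindent
The next lemma is needed only in Section 6.

\begin{lemma}\label{commute}
Let $g,h\in D$ with $g\neq1$. If $h$ stabilises every hyperplane of $\cH(g)$, then $gh=hg$.
\end{lemma}

\begin{proof}
Call a vertex $y$ \emph{good} if $W(y,g^ny)\subset\cH(g)$ for all $n\in\Z$. Suppose that $y$ is good and that $[y,y']$ is an edge whose hyperplane $H$ is transverse to all of $\cH(g)$. We claim that $gH=H$.

Let $e$ be an arc of the side of $H$ carried by $y$. By Lemma \ref{basic}, all of $\cH(g)$ crosses $X_e$, so $g^ny\in X_e$ for all $n$. Hence $y$ carries the whole $\langle g\rangle$-orbit of $e$. This orbit is therefore finite and totally ordered from left to right. As $g$ preserves the order, $ge=e$. So $g$ fixes a side of $H$, which proves the claim. It follows that $W(y',g^ny')=W(y,g^ny)$, so $y'$ is good as well.

Let $x$ lie on an axis of $g$; it is good. Since $h$ preserves the halfspaces of the hyperplanes of $\cH(g)$, we have $W(x,hx)\cap\cH(g)=\emptyset$ and $W(hx,hg^nx)=W(x,g^nx)$. So, for $H\in W(x,hx)$ and $J\in W(x,g^nx)$, the vertices $x$, $hx$, $g^nx$, $hg^nx$ lie in four different quadrants. Thus every $H\in W(x,hx)$ is transverse to all of $\cH(g)$. Applying the claim along a geodesic from $x$ to $hx$, we find that $g$ stabilises each hyperplane of $W(x,hx)$. Consequently
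$$W(x,ghx)=W(x,gx)\triangle W(x,hx)=W(x,hgx).$$
Hence $ghx=hgx$, and the action is free.
\end{proof}

\subsection{The tree of a cut}

\begin{definition}
A \emph{cut} is a downward closed subset $L\subset V$ containing $\iota$ but not $\tau$. An arc or a hyperplane $\alpha$ \emph{straddles} $L$ if $\ell(\alpha)\in L$ and $r(\alpha)\notin L$.
\end{definition}

\noindent
By Lemma \ref{basic}(b), no two straddling hyperplanes are transverse, so the associated restriction quotient is a tree $T_L$. Each vertex of $X$ carries exactly one straddling arc, and this arc changes along an edge exactly when the dual hyperplane straddles $L$. Since the subcomplexes $X_e$ are convex, the vertices of $T_L$ are the straddling arcs, and the fibre of $X\to T_L$ over $e$ is $X_e$. The edges of $T_L$ are the straddling hyperplanes. If $e$ is an endpoint of the edge $J$, then $\ell(J)\leq\ell(e)$ and $r(e)\leq r(J)$.

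A subgroup of $D$ preserving $L$ acts on $T_L$ without inversions. For $v\notin L$, the image of $X_v$ is a non-empty subtree $T_L(v)$. By \eqref{chain}, its vertices are the straddling arcs $e$ with $r(e)\leq v$. For a finite subtree $\sigma\subset T_L$, we set
$$\ell(\sigma)=\bigwedge_{e}\ell(e),\qquad r(\sigma)=\bigvee_{e}r(e),$$
where $e$ ranges over the vertices of $\sigma$.

\begin{lemma}\label{two}
The meet of finitely many nodes is the meet of two of them. The same holds for joins.
\end{lemma}

\begin{proof}
Let $m=v_1\wedge\cdots\wedge v_n$. We may assume that $m<v_i$ for all $i$. Consider the cut $L=\{z\mid z\leq m\}$. A vertex $e$ common to all the $T_L(v_i)$ would satisfy $r(e)\leq m$, so there is none. By the Helly property for subtrees, some $T_L(v_i)$ and $T_L(v_j)$ are disjoint. If $v_i\wedge v_j$ were not in $L$, both would contain $T_L(v_i\wedge v_j)$. Hence $v_i\wedge v_j=m$.
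\end{proof}

\begin{lemma}\label{fix}
Suppose that $g\in D$ preserves a cut $L$ and fixes pointwise a non-empty subtree $\sigma\subset T_L$. Then $g=g_-g_+$, where $g_-\in D^-_{\ell(e)}$ and $g_+\in D^+_{r(e)}$ for all the vertices $e$ of $\sigma$ simultaneously. If $\sigma$ is finite, then $g\in D^-_{\ell(\sigma)}\times D^+_{r(\sigma)}$.
\end{lemma}

\begin{proof}
For each vertex or edge $\alpha$ of $\sigma$, the element $g$ decomposes uniquely in $D^-_{\ell(\alpha)}\times D^+_{r(\alpha)}$. By Lemma \ref{basic}(c), the decomposition at an edge is also the decomposition at both its endpoints. So it does not depend on $\alpha$. The last assertion follows from Lemma \ref{support}(c).
\end{proof}

\subsection{Invariant filters}

A \emph{filter} is a non-empty subset of $V$ which is upward closed and stable under $\wedge$. The mirror notion is that of an \emph{ideal}. For a filter $\cF$ and an ideal $\cI$, set
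$$D^-_{\cF}=\bigcap_{m\in\cF}D_m^-,\qquad D^+_{\cI}=\bigcap_{v\in\cI}D_v^+.$$
A subgroup preserving $\cF$ normalises $D^-_\cF$, and likewise for $\cI$. A property holds for all \emph{sufficiently low} $m\in\cF$ if it holds for all $m\in\cF$ below some fixed element of $\cF$. \emph{Sufficiently high} elements of $\cI$ are defined symmetrically.

\begin{prop}\label{key}
Let $G\leq D$ preserve a filter $\cF$. There is a homomorphism $\chi:G\to\Z$ with the following properties.
\begin{itemize}
\item[(a)] If $K\subset\ker\chi$ is finite, then $K\subset D^-_\cF\times D_m^+$ for all sufficiently low $m\in\cF$. In particular, $K$ fixes these nodes.
\item[(b)] If $\chi(g)\neq0$ and $m_0\in\cF$, there are $m\in\cF$ and $n\in\Z$ with $g^nm<m\leq m_0$.
\end{itemize}
\end{prop}

\begin{proof}
If $\cF$ has a least element $m$, then $G$ fixes it and $D^-_\cF=D^-_m$, so $\chi=0$ works. Assume that there is no least element. Then $L=V\setminus\cF$ is a $G$-invariant cut. The subtrees $T_L(m)$, for $m\in\cF$, satisfy $T_L(m\wedge m')\subset T_L(m)\cap T_L(m')$. They have no common vertex $e$, since $r(e)$ would be a least element of $\cF$.

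Fix a vertex $o\in T_L$, and let $o_m$ be its projection onto $T_L(m)$. If $m'\leq m$, then $o_m\in[o,o_{m'}]$. So the segments $[o,o_m]$ are pairwise nested. If their union were bounded, its last vertex would belong to every $T_L(m)$. Hence the union is a ray, and its end $\xi$ is an end of every $T_L(m)$. No other end has this property, because the line joining it to $\xi$ would lie in every $T_L(m)$. Therefore $G$ fixes $\xi$. Let $\chi$ be the Busemann character.

A finite set $K\subset\ker\chi$ fixes pointwise a ray $e_0,e_1,\ldots$ to $\xi$. Decompose $k\in K$ as $k_-k_+$ by Lemma \ref{fix}. For each $m\in\cF$, some $e_i$ lies in $T_L(m)$, so $k_-\in D^-_{\ell(e_i)}\subset D^-_m$. Thus $k_-\in D^-_\cF$. Also $r(e_0)\in\cF$, and $k_+\in D^+_m$ whenever $m\leq r(e_0)$. This proves (a).

If $\chi(g)\neq0$, then $\xi$ is an end of the axis of $g$. Choose a vertex $e$ of this axis in $T_L(m_0)$, and set $m=r(e)$. There is $m'\in\cF$ with $m'<m$, and there is $n\in\Z$ with $g^ne\in T_L(m')$. Then $g^nm\leq m'<m$, which proves (b).
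\end{proof}

\begin{cor}\label{middle}
Let $G\leq D$ preserve a filter $\cF$ and an ideal $\cI$, and let $K\subset[G,G]$ be finite. If $m\in\cF$ is sufficiently low, $v\in\cI$ is sufficiently high, and $m\leq v$, then
$$K\subset D^-_\cF\times(D_m^+\cap D_v^-)\times D^+_\cI.$$
\end{cor}

\begin{proof}
Let $k\in K$. Proposition \ref{key} and its mirror give $k_-\in D^-_\cF$ and $k_+\in D^+_\cI$ with $k_-^{-1}k\in D_m^+$ and $kk_+^{-1}\in D_v^-$. Since $m\leq v$, we also have $k_+\in D^+_m$ and $k_-\in D_v^-$. Hence $k_-^{-1}kk_+^{-1}\in D_m^+\cap D_v^-$.
\end{proof}

\section{Acylindrical hyperbolicity of diagram groups}

In this section and the next one, $D$ is non-trivial. Say that a node $v$ is \emph{splitting} if $D_v^-$ and $D_v^+$ are both non-trivial. The large canonical subgroups are exactly the stabilisers of the splitting nodes. Theorems \ref{main1} and \ref{main2} will follow from the next alternative.

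\begin{prop}\label{alternative}
If $D$ is neither cyclic nor acylindrically hyperbolic, then it preserves a filter whose sufficiently low elements are splitting, or an ideal whose sufficiently high elements are splitting.
\end{prop}

\noindent
The set $L_0=\{v\in V\mid D_v^-=\{1\}\}$ is a $D$-invariant cut. We write $T$ for $T_{L_0}$. By Lemmas \ref{basic}(d) and \ref{support}(c), any vertices $e,e'$ of $T$ satisfy
\begin{equation}\label{stabT}
\Stab(e)=D^+_{r(e)},\qquad\Stab(e)\cap\Stab(e')=D^+_{r(e)\vee r(e')}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{alternative}]
No vertex $e$ of $T$ is fixed by $D$, because the non-trivial group $D^-_{r(e)}$ meets $\Stab(e)$ trivially.

Suppose that $D$ fixes an end $\xi$. Let $\cF$ be the set of nodes $v\notin L_0$ such that $\xi$ is an end of $T(v)$. It is $D$-invariant and upward closed. It is stable under $\wedge$, since $e\in T(u)\cap T(v)$ implies $r(e)\leq u\wedge v$. As $D$ is not cyclic, some $k\neq1$ lies in the kernel of the Busemann character. By \eqref{stabT}, $k\in D^+_{r(e)}$ for every vertex $e$ of some ray to $\xi$. Take $J\in\cH(k)$ with $k\in D^+_{\ell(J)}$, as in Lemma \ref{support}(b). By Lemma \ref{support}(a), $r(e)\leq\ell(J)$ along the ray, so $\ell(J)\in\cF$. Thus $\cF$ is a filter. Every $m\in\cF$ below $\ell(J)$ is splitting, since $m\notin L_0$ and $k\in D_m^+$.

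Suppose now that $D$ fixes no end, and let $M\subset T$ be the minimal subtree. The nodes lying below $r(\sigma)$ for some finite subtree $\sigma\subset M$ form a $D$-invariant ideal $\cI$. By Lemma \ref{two} and \eqref{stabT}, each $D^+_{r(\sigma)}$ is the intersection of the stabilisers of two vertices of $M$. So it is non-trivial, by Theorem \ref{MO}. Hence $D_v^+\neq\{1\}$ for all $v\in\cI$. Given a vertex $e\in M$, every $v\in\cI$ above $r(e)$ is therefore splitting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
All three assertions fail for the trivial group, so let $D$ be non-trivial. An acylindrically hyperbolic group is not abelian, so (i) implies (ii) by Corollary \ref{necessary}.

In a product of two non-trivial torsion-free groups, every centraliser contains $\Z^2$. So an element as in (ii) lies in no large canonical subgroup, although it lies in the kernel of every homomorphism to $\Z$. Thus (ii) implies (iii).

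Finally, suppose that $D$ is neither cyclic nor acylindrically hyperbolic. Apply Proposition \ref{key}, or its mirror, to the filter or ideal of Proposition \ref{alternative}. We obtain $\chi:D\to\Z$ such that every finite subset of $\ker\chi$ fixes a splitting node. Thus (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Consider the decompositions
$$D=\Gamma\cdot\big(D(\cP,u_1)\times\cdots\times D(\cP,u_n)\big)\cdot\Gamma^{-1}$$
with non-trivial factors. There is one with $n=1$, and we claim that $n$ is bounded. The translation length $\|g\|=\lim d(x,g^kx)/k$ of an element is the sum of the translation lengths of its coordinates, as one sees by taking $x=\Gamma$. A non-trivial coordinate has an axis, so it contributes at least $1$. Given a finite generating set of $D$, each factor receives a non-trivial coordinate of some generator. So $n$ is at most the sum of the translation lengths of the generators.

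Take $n$ maximal, and let $D_i=D(\cP,u_i)$ be a factor which is neither cyclic nor acylindrically hyperbolic. Let $\chi:D_i\to\Z$ be the homomorphism constructed in the previous proof. If $\chi$ were zero, then $D_i$, being finitely generated, would equal one of its large canonical subgroups. This contradicts the maximality of $n$. So $\chi$ has infinite cyclic image, and $D_i$ has type (c). The three types exclude each other by Theorem \ref{main1}, and because a group of type (c) contains $\Z^2$.

Since $\chi\neq0$, Proposition \ref{key}(b) or its mirror provides a node $m$ of $X(\cP,u_i)$ and $g\in D_i$ with $gm<m$. Let $x$ carry both nodes. They divide the label of $\bt(x)$ as $apb$, with $p$ non-empty. The vertex $gx$ carries $gm$ too, just after the prefix $ap$. So $x^{-1}gx$ is the sum of an $(a,ap)$-diagram and a $(pb,b)$-diagram. Hence $a,b$ are non-empty, and $a=ap$, $b=pb$, $u_i=ab$ modulo $\cP$. It remains to replace $a$ with $u_1\cdots u_{i-1}a$ and $b$ with $bu_{i+1}\cdots u_n$.
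\end{proof}

\section{Contracting isometries}

\subsection{Changing the presentation}

The presentation of Theorem \ref{main3} is obtained by discarding, at both ends of every word, the part whose diagram group is trivial. Set
$$R_0=\{v\notin L_0\mid D_v^+=\{1\}\}.$$
This set is upward closed, contains $\tau$, and is disjoint from $L_0$. Call an arc or a hyperplane $\alpha$ \emph{inner} if $r(\alpha)\notin L_0$ and $\ell(\alpha)\notin R_0$. Let $Y$ be the restriction quotient of $X$ associated to the inner hyperplanes. Let $Y'$ be the cubical subdivision of $Y$ in which each edge is cut into three.

\begin{prop}\label{newpresentation}
There are a presentation $\cQ$, finite if $D$ is finitely generated, a word $w'$, and an isomorphism $D\simeq D(\cQ,w')$ under which $X(\cQ,w')$ is equivariantly isomorphic to a $D$-invariant convex subcomplex of $Y'$.
\end{prop}

\begin{proof}
Let $q$ be a path with at least one arc, such that $r(q)\notin L_0$ and $\ell(q)\notin R_0$. Its inner arcs form a subpath $\overline q$. This subpath is non-empty, because the first arc $e$ of $q$ with $r(e)\notin L_0$ is inner. Moreover,
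\begin{equation}\label{trim}
\ell(\overline q)=\ell(q)\ \text{ or }\ \ell(\overline q)\in L_0,\qquad\text{and}\qquad r(\overline q)=r(q)\ \text{ or }\ r(\overline q)\in R_0.
\end{equation}
By Lemma \ref{basic}, it follows that $\Stab(\overline q)=\Stab(q)$. This applies to the sides of an inner hyperplane $J$, giving paths $\overline{J^0},\overline{J^1}$ with stabiliser $\Stab(J)$. It also applies to $\bt(x)$ for $x\in X$, giving a path $\overline x$ with trivial stabiliser. The first node of $\overline x$ is its only node in $L_0$, and the last one is its only node in $R_0$.

Crossing a hyperplane $J$ leaves $\overline x$ unchanged if $J$ is not inner, and exchanges $\overline{J^0}$ with $\overline{J^1}$ otherwise. The vertices $y$ with $\overline y=\overline x$ are those of the convex subcomplex $X_{\overline x}$. So the vertices of $Y$ are the paths $\overline x$, and $D$ acts freely on them.

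\begin{claim}\label{link}
The edges of $Y$ at $\overline x$ correspond to the pairs $(J,i)$ such that $J$ is inner and $\overline{J^i}\subset\overline x$. Some of them span a cube if and only if the corresponding subpaths pairwise share no arc.
\end{claim}

\noindent
Each edge gives such a pair. Conversely, let $\overline{J^i}\subset\overline x$. By \eqref{trim}, $J^i$ can extend $\overline{J^i}$ only beyond an extremity of $\overline x$. So $\overline x\cup J^i$ is a path. A vertex $y$ carrying it satisfies $\overline y=\overline x$ and belongs to an edge dual to $J$. Next, the sides of transverse hyperplanes share no arc. Conversely, suppose that $\overline{J^i}$ lies on the left of $\overline{H^j}$ in $\overline x$. Then \eqref{trim} gives $r(J)=r(\overline{J^i})\leq\ell(\overline{H^j})=\ell(H)$, so $J$ and $H$ are transverse. As $Y$ is CAT(0), the claim follows.

\medskip
Take as alphabet the set of $D$-orbits of inner arcs. Every path $q$ made of inner arcs spells a word $\lambda(q)$.

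\begin{claim}\label{transitive}
If $\lambda(e_1\cdots e_n)=\lambda(e_1'\cdots e_n')$, some element of $D$ sends each $e_i$ to $e_i'$.
\end{claim}

\noindent
This is clear for $n=1$. For $n>1$, we may assume by induction that $e_i=e'_i$ for all $i<n$. Choose $g$ with $ge_n=e_n'$. It fixes $v=\ell(e_n)$, so $g=g_-g_+$ with $g_\pm\in D_v^\pm$. Now $g_-$ fixes $e_n$, and $g_+$ fixes $e_1,\ldots,e_{n-1}$. Hence $g_+$ is the required element.

\medskip
For each $D$-orbit of inner hyperplanes, introduce the relation $\lambda(\overline{J^0})=\lambda(\overline{J^1})$. This indexed family may contain repeated or trivial relations. Its Squier complex is nevertheless defined as usual, with one edge for each index and each pair of left and right contexts. Let $S$ be the component containing $w'=\lambda(\overline{\epsilon(w)})$.

By Claim \ref{link}, $\lambda$ defines a $D$-invariant cubical map $Y\to S$. A half-edge of $S$ at $\lambda(\overline x)$ is given by an orbit $D\cdot J$, an index $i\in\{0,1\}$, and a subpath $q\subset\overline x$ with $\lambda(q)=\lambda(\overline{J^i})$. By Claim \ref{transitive}, some $H\in D\cdot J$ satisfies $\overline{H^i}=q$. It is unique because $\Stab(\overline{H^i})=\Stab(H)$. Together with Claim \ref{link}, this shows that $\lambda$ is an isomorphism on links, hence a covering. Its fibres over vertices are free $D$-orbits, by Claim \ref{transitive}. So $Y$ is the universal cover of $S$, with deck group $D$.

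Replace each indexed relation $p=p'$ with three relations $p=s$, $s=s'$, $s'=p'$, where the letters $s,s'$ are new and specific to this index. We get a presentation $\cQ$ in the usual sense. Its Squier complex $S(\cQ,w')$ is the subdivision of $S$ in which each edge is cut into three: a word containing $n$ occurrences of new letters is an interior vertex of an $n$-cube of $S$. Hence $D\simeq D(\cQ,w')$ and $X(\cQ,w')\simeq Y'$, equivariantly.

If $D$ is finitely generated, keep only the letters and relations of $\cQ$ occurring in a finite generating set of $D(\cQ,w')$. This does not change the diagram group. The new Farley complex is an invariant subcomplex of the old one, and it is convex by the description of geodesics.
\end{proof}

\subsection{Generalised loxodromic elements}

Let $Z=X(\cQ,w')\subset Y'$. Each inner hyperplane of $X$ has three parallel \emph{copies} in $Y'$. Two hyperplanes of $Z$ are transverse exactly when they are copies of transverse hyperplanes of $X$.

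An element $g\neq1$ fixes no vertex of $Y$, so its axes in $X$ project to axes in $Y$. It also has an axis in the Farley complex $Z$. Since all the axes of $g$ in $Y'$ cross the same hyperplanes, an axis in $Z$ crosses exactly the copies of the inner hyperplanes of $\cH(g)$.

\begin{proof}[Proof of Theorem \ref{main3}]
A decomposition $\Gamma^{-1}g^n\Gamma=A+B$ amounts to a node $v$ such that $\Gamma$ carries both $v$ and $g^{-n}v$. So (ii) fails if and only if
\begin{equation}\label{push}
fv\geq v\ \text{ for some splitting node $v$ and some $f=g^n$ with $n\in\Z\setminus\{0\}$.}
\end{equation}

\medskip\noindent
$(i)\Rightarrow(ii)$. Assume \eqref{push}, and let $D$ act acylindrically on a hyperbolic space with a basepoint $o$. By Theorem \ref{Osin}, the orbit $\Stab(v)\cdot o$ has finite diameter $d$. For every $k\geq0$,
$$D_v^-\subset D^-_{f^kv}\subset f^k\,\Stab(v)f^{-k}.$$
So every element of the infinite group $D_v^-$ moves both $o$ and $f^ko$ by at most $d$. By acylindricity, the distance from $o$ to $f^ko$ is bounded. Hence $g$ is not loxodromic.

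\medskip\noindent
$(ii)\Rightarrow(iii)$. If $g$ fixed a vertex $e$ of $T$, then $r(e)$ would be a splitting node fixed by $g$, by \eqref{stabT}. So $g$ is loxodromic on $T$; let $\Lambda$ be its axis. The nodes lying below $r(\sigma)$ for some segment $\sigma\subset\Lambda$ form a $\langle g\rangle$-invariant ideal.

If all the groups $D^+_{r(\sigma)}$ were non-trivial, the sufficiently high elements of this ideal would be splitting. The mirror of Proposition \ref{key}, applied to $\langle g\rangle$, would then give \eqref{push}, through (a) if $\chi(g)=0$ and through (b) otherwise. So some $D^+_{r(\sigma)}$ is trivial. By Lemma \ref{two},
\begin{equation}\label{pair}
r(e_1)\vee r(e_2)\in R_0\ \text{ for some vertices }e_1,e_2\in\Lambda.
\end{equation}
Then $g$ is WPD by \eqref{stabT} and Theorem \ref{MO}.

\medskip\noindent
$(iii)\Rightarrow(i)$. This is part of Theorem \ref{Osin}.

\medskip\noindent
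$(ii)\Rightarrow(iv)$. Take $e_1,e_2$ as in \eqref{pair}, and distinct edges $J_1,J_2$ of $\Lambda$ containing them. These hyperplanes straddle $L_0$, so they are inner and not transverse. They belong to $\cH(g)$, and $g$ skewers them.

Let $H$ be transverse to both. By Lemma \ref{basic}(b), either $r(H)\leq\ell(J_i)$ for some $i$, and then $r(H)\in L_0$; or $\ell(H)\geq r(J_1)\vee r(J_2)$, and then $\ell(H)\in R_0$. In both cases $H$ is not inner. So a copy of $J_1$ and a copy of $J_2$ are $0$-well-separated in $Z$. By Theorem \ref{skewer}, $g$ is contracting.

\medskip\noindent
$(iv)\Rightarrow(ii)$. Suppose that $g$ is contracting and that \eqref{push} holds. By Theorem \ref{skewer}, after replacing $f$ with a positive power, there is a halfspace $\mathfrak h$ of $Z$ such that $f\mathfrak h\subsetneq\mathfrak h$ and such that the hyperplanes bounding $\mathfrak h$ and $f\mathfrak h$ are $N$-well-separated for some $N$.

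Choose non-trivial elements $h_\pm\in D_v^\pm$, and let $\mathcal A_\pm$ consist of $N+1$ hyperplanes crossing an axis of $h_\pm$ in $Z$. Since $f^kv\geq v$, Lemmas \ref{support}(a) and \ref{basic}(b) show that every hyperplane of $\mathcal A_-$ is transverse to every hyperplane of $f^k\mathcal A_+$, for all $k\geq0$.

For $i$ large enough, each hyperplane of $\mathcal A_-$ has a dual edge outside $f^i\mathfrak h$, and each hyperplane of $\mathcal A_+$ has a dual edge inside $f^{-i}\mathfrak h$. By well-separation, some $H_-\in\mathcal A_-$ lies entirely outside $f^{i+1}\mathfrak h$, and some $H_+\in\mathcal A_+$ lies entirely inside $f^{-i-1}\mathfrak h$. Then $H_-$ and $f^{2i+2}H_+$ are not transverse, a contradiction.
\end{proof}

\section{Subgroups of diagram groups}

The substance of Theorem \ref{main4} is the implication $(ii)\Rightarrow(iii)$. Throughout the next three lemmas, $G\leq D$ is a non-trivial subgroup in which any two non-trivial normal subgroups intersect non-trivially, and $K\subset[G,G]\setminus\{1\}$ is a finite set with trivial centraliser in $G$. In particular $K\neq\emptyset$, so $G$ is not cyclic.

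A subgroup may contain a product $g_-g_+$ without containing its factors, so the tree $T$ is no longer adapted. We begin by finding a replacement.

\begin{lemma}\label{faithful}
There is a $G$-invariant cut $L$ such that $G$ fixes no vertex and no end of $T_L$, and acts faithfully on its minimal subtree $M$.
\end{lemma}

\begin{proof}
The set $\bigcup_{k\in K}\cH(k)$ meets finitely many $G$-orbits of hyperplanes. By Lemma \ref{commute}, the intersection of the kernels of the actions of $G$ on these orbits centralises $K$, so it is trivial. Hence one of these kernels is trivial. Fix $k\in K$ and $J\in\cH(k)$ such that $G$ acts faithfully on $G\cdot J$, and set $u=\ell(J)$. Let $\cF$ be the set of nodes above some $G$-translate of $u$, and $\cI$ the set of nodes below some $G$-translate of $u$.

\medskip\noindent
\underline{Case 1:} no $G$-translate of $J$ is transverse to $J$. Then $r(J)\notin\cI$, so $L=\cI$ is an invariant cut straddled by $J$. An axis of $k$ in $X$ projects to a line of $T_L$ through the edges $k^nJ$. So $k$ is loxodromic on $T_L$. As $k\in[G,G]$, the group $G$ fixes no vertex and no end. The minimal subtree contains $G\cdot J$, so the action on it is faithful.

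\medskip\noindent
\underline{Case 2:} $r(J)\leq tu$ for some $t\in G$. Using $r(J)$ in place of $u$ then defines the same sets $\cF$ and $\cI$, so the situation is mirror-symmetric.

We first show that $\cF$ is not a filter or $\cI$ is not an ideal, by a displacement argument in the style of Brin and Squier \cite{BS}. Suppose the contrary. Corollary \ref{middle} gives $m\in\cF$ and $v\in\cI$, with $m\leq u\leq v$, such that $K\subset D^-_\cF\times(D_m^+\cap D_v^-)\times D^+_\cI$. By definition of $\cF$ and $\cI$, there is $s\in G$ with $sm\geq v$. The four groups
$$D^-_\cF,\qquad D_m^+\cap D_v^-,\qquad D_{sm}^+\cap D_{sv}^-,\qquad D^+_\cI$$
pairwise commute. So the commutator of an element of $K$ and an element of $sKs^{-1}$ lies in $D^-_\cF\times D^+_\cI$. This group stabilises every hyperplane of $G\cdot J$, so the commutator is trivial. Thus $sKs^{-1}$ centralises $K$, a contradiction.

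By symmetry, we may assume that $\cF$ is not a filter. Then $u\wedge gu\notin\cF$ for some $g\in G$. So $L=V\setminus\cF$ is an invariant cut, and $T_L(u)\cap gT_L(u)=\emptyset$.

Every non-empty $\langle k\rangle$-invariant subtree meets $T_L(u)$. Indeed, its preimage in $X$ is convex and invariant, hence crossed by $J$, and the edges dual to $J$ lie in $X_u$. In particular, $T_L(u)$ contains every vertex fixed by $k$. If $G$ fixed a vertex or an end, then $k\in[G,G]$ would fix this vertex or a ray to this end. So $T_L(u)$ would meet $gT_L(u)$, which is false.

The minimal subtree $M$ therefore exists, and it contains a vertex $e$ of $T_L(u)$. We have $\ell(e)\leq\ell(J)$. Since $r(e)\in\cF$, some $G$-translate $e'$ of $e$ satisfies $r(e')\geq tu\geq r(J)$. By Lemma \ref{fix}, the kernel of the action on $M$ lies in $D^-_{\ell(e)}\times D^+_{r(e')}\subset\Stab(J)$. Being normal, it acts trivially on $G\cdot J$. So it is trivial.
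\end{proof}

\noindent
Fix such $L$ and $M$. The tree $M$ is not a line, since $G$ is torsion-free and not cyclic. From now on, $\cF$ denotes the filter of the nodes above some $\ell(\sigma)$, and $\cI$ the ideal of the nodes below some $r(\sigma)$, where $\sigma$ ranges over the finite subtrees of $M$. Both are $G$-invariant.

\begin{lemma}\label{finitesubtree}
Some finite subtree of $M$ has trivial pointwise stabiliser in $G$.
\end{lemma}

\begin{proof}
The group $P=D^-_\cF\times D^+_\cI$ is normalised by $G$, and it fixes every arc which is a vertex of $M$. So $P\cap G=\{1\}$. By Corollary \ref{middle}, for a sufficiently big finite subtree $\sigma$, every $k\in K$ can be written as $pk_0$ with $p\in P$ and $k_0\in D^+_{\ell(\sigma)}\cap D^-_{r(\sigma)}$.

Let $h\in G$ fix $\sigma$ pointwise. By Lemma \ref{fix}, $h$ commutes with $k_0$. Hence
$$khk^{-1}h^{-1}=p\cdot hp^{-1}h^{-1}\in P\cap G=\{1\}.$$
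So $h$ centralises $K$, and $h=1$.
\end{proof}

\noindent
It remains to replace the finite subtree with a segment. The use of opposite quadrants below is reminiscent of \cite[Section 5]{CS}.

\begin{lemma}\label{segment}
For every finite subtree $\sigma\subset M$, there are vertices $e,e'\in M$ such that $\ell(e)\wedge\ell(e')\leq\ell(\sigma)$ and $r(e)\vee r(e')\geq r(\sigma)$.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ contains an edge. By Lemma \ref{two}, $\ell(\sigma)=\ell(e_1)\wedge\ell(e_2)$ for two distinct vertices $e_1,e_2$ of $\sigma$. By Lemma \ref{lattice}, some hyperplane $J$ with $\ell(J)=\ell(\sigma)$ separates $X_{e_1}$ from $X_{e_2}$. The mirror construction gives a hyperplane $J'$ with $r(J')=r(\sigma)$. By Lemma \ref{lattice} and its mirror, it suffices to find $e,e'\in M$ such that both $J$ and $J'$ separate $X_e$ from $X_{e'}$.

Let $C\subset T_L$ be the image of the union of the cubes crossed by $J$. It is a subtree. If $J$ straddles $L$, then $C$ is a single edge. Otherwise, its vertices are the arcs $e$ such that $J$ crosses $X_e$; as $\ell(J)\in L$, this means $r(J)\leq\ell(e)$. For a half-tree $U$ of $M$, let $X_U$ denote its preimage in $X$, which is convex.

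\begin{claim}\label{bothsides}
Each halfspace of $J$ contains $X_U$ for some half-tree $U$.
\end{claim}

\noindent
Since $J$ separates $X_{e_1}$ from $X_{e_2}$, the subtree $C$ is either an edge of $[e_1,e_2]$, or meets this segment and avoids its endpoints. Let $U_i$ be a half-tree of $M$ adjacent to $e_i$ and disjoint from $[e_1,e_2]$. Then $J$ does not cross the preimage of the subtree spanned by $U_i$ and $e_i$. So $X_{U_i}$ is on the same side of $J$ as $X_{e_i}$, which proves the claim.

\begin{claim}\label{avoid}
Every half-tree of $M$ contains a half-tree $U$ such that $J$ does not cross $X_U$.
\end{claim}

\noindent
We first check that $C$ contains no half-tree $U_0$ of $M$. Otherwise $r(J)\leq\ell(e)$ for all $e\in U_0$. By \eqref{half}, some $g\in G$ sends the complementary half-tree into $U_0$. Then $z=r(J)\wedge g^{-1}r(J)$ lies below $\ell(e)$ for every $e\in M$. Also $z\in\cF$, because $r(J)\geq\ell(\sigma)$. So $z$ is the least element of $\cF$. Hence it is fixed by $G$, and it equals $\ell(\sigma')$ for some finite subtree $\sigma'\subset M$. Translating $\sigma'$ into $U_0$, we obtain $r(J)\leq z\leq\ell(\sigma)=\ell(J)$, which is absurd.

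Now a given half-tree contains two disjoint half-trees $U',U''$. If $C$ misses $U''$, take $U=U''$. Otherwise, choose a vertex $e\in U'\setminus C$. The subtree $C$ lies on the same side of $e$ as $U''$, so any half-tree adjacent to $e$ in another direction lies in $U'$ and misses $C$. This proves the claim.

\medskip
The mirrors of both claims hold for $J'$. To each vertex $e\in M$ such that $X_e$ is crossed by neither $J$ nor $J'$, associate the element of $\{0,1\}^2$ recording the halfspaces of $J$ and $J'$ which contain $X_e$. By the two claims and their mirrors, the resulting subset of $\{0,1\}^2$ surjects onto both factors. Such a subset contains two elements which differ in both coordinates. They provide $e$ and $e'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Two normal subgroups which intersect trivially commute, so (i) implies (ii) by Corollary \ref{necessary}. Also, (iii) implies (i) by Theorem \ref{MO}.

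Assume (ii). Take $M$ from Lemma \ref{faithful}, $\sigma$ from Lemma \ref{finitesubtree}, and $e,e'$ from Lemma \ref{segment}. An element of $G$ fixing $e$ and $e'$ fixes $[e,e']$. By Lemma \ref{fix}, it belongs to $D^-_{\ell(\sigma)}\times D^+_{r(\sigma)}$. So it fixes $\sigma$ pointwise, and it is trivial. This proves (iii).
\end{proof}

\begin{ex}\label{ex}
The following examples explain the form of our statements.
\begin{itemize}
\item In $\Z\wr\Z$, the generator of the acting group has a cyclic centraliser. So $[D,D]$ cannot be replaced with $D$ in Theorem \ref{main1}. This group is a factor of type (c) in Theorem \ref{main2}.
\item Every non-trivial normal subgroup of Thompson's group $F$ contains $[F,F]$, so $F$ satisfies the first half of Theorem \ref{main4}(ii). The diagram group $\mathbb F_2\times\mathbb F_2$ satisfies the second half. Neither group is acylindrically hyperbolic.
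\item Theorem \ref{main1} does not extend verbatim to subgroups. Let $\phi$ map $\mathbb F_2=\langle a,b\rangle$ onto the integral Heisenberg group, and set
$$G=\{(g,h)\in\mathbb F_2\times\mathbb F_2\mid\phi(g)=\phi(h)\}.$$
The element $c=[a,b]$ is not a proper power and $\phi(c)$ has infinite order, so $(c,c)\in[G,G]$ has a cyclic centraliser in $G$. However, the normal subgroups $\ker\phi\times\{1\}$ and $\{1\}\times\ker\phi$ intersect trivially, so $G$ is not acylindrically hyperbolic.
\end{itemize}
\end{ex}

\end{document}
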